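\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\calO}{\mathcal O}
\newcommand{\calW}{\mathcal W}
\newcommand{\new}{\mathrm{new}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\kron}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smx}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Refined dimensions by a parity argument]{Refined dimensions of cusp forms by a parity argument}
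\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of K.~Martin's formulas for the number of newforms of
squarefree level with a given root number, or with given Atkin--Lehner signs.
In place of the trace formula of Yamauchi and Skoruppa--Zagier, we use a
parity argument showing that each fixed point of an Atkin--Lehner involution
contributes $\pm \frac 12$ to its trace. The proof covers all even weights and
all sign patterns, with no restriction at the primes $2$ and $3$.
\end{abstract}

\maketitle

%
\section*{Introduction}
%

Let $N > 1$ be squarefree, let $k \ge 2$ be even, and write $S_k^\new(N)$ for
the span of the newforms of weight $k$ on $\Gamma_0(N)$. A newform has a local
sign at each $p \mid N$, its Atkin--Lehner eigenvalue, and a global sign, its
root number. K.~Martin counted the newforms with a given root number
\cite[Theorem 2.2]{martin}, and those with given local signs at any chosen set
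of primes dividing $N$ \cite[Theorem 3.3]{martin}. These counts differ from an
equal share of $\dim S_k^\new(N)$ by explicit class number terms, and they show
that root number $+1$ is never in the minority. Both theorems follow by linear
algebra from one formula \cite[Proposition 1.4]{martin}, which gives the trace
on $S_k^\new(N)$ of the Atkin--Lehner involution $W_M$ for $1 < M \mid N$.

Here we prove that formula, and with it both theorems, from textbook material.
The main point is the identity
\[ \tr_{S_k(N)} W_M = \delta_{k,2} + \frac 12 \sum_x (-1)^{\lceil k/(2e_x) \rceil}, \]
where $x$ runs over the fixed points of $W_M$ on $X_0(N)$ and
$e_x \in \{1,2,3\}$ is the elliptic order of $x$. To prove it we compare a
trace with a sum of signs on all large Riemann--Roch spaces at once. Their
difference is unchanged when we allow more poles, but it changes sign when we
multiply by an odd function, so it is zero. What remains is to count the fixed
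points, and this amounts to counting eigenlines of a $2 \times 2$ matrix
modulo $p$.

\medskip
We know of two earlier approaches. The first goes through a trace formula for
Hecke operators. Martin quotes the formula of Yamauchi \cite{yamauchi}, as
corrected by Skoruppa and Zagier \cite{SZ}, and evaluates the resulting triple
sum case by case. Suda \cite{suda} had derived closely related formulas from
the Eichler--Selberg trace formula. The simplest proof we know of a trace
formula that suffices here is due to Popa \cite{popa1, popa2}; see \cite{assaf}
for the passage to the new space. It uses the Eichler--Shimura isomorphism and
the action of Hecke operators on period polynomials (cf.\ \cite{PZ}), followed
by the removal of an Eisenstein contribution and the evaluation of a sum over
conjugacy classes.

The second approach goes through a quotient of $X_0(N)$. In weight $2$, the
trace of $W_M$ follows from the Riemann--Hurwitz formula and the fixed point
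counts of Fricke \cite{fricke} and Ogg \cite{ogg}. The work closest to ours is
that of Helfgott \cite{helfgott}, who treated $M=N$ in higher weight by
comparing the dimension formulas for $\Gamma_0(N)$ and the Fricke group,
quoting Fricke for the relation between their signatures. Zhang and Zhou
\cite{ZZ} obtained dimension formulas with character for Fricke groups, and for
the full Atkin--Lehner extension in a particular case.

Our proof is also geometric, but it needs no quotient curve, no signature and
no dimension formula for modular forms, and it does not quote a count of fixed
points. It treats all $M$ together. Elliptic points, which cause the extra
terms for $M=2,3$, merely change some signs in the sum above. The facts we take
for granted, all stated below, are the Riemann--Roch theorem, the formula for
the area of $X_0(N)$, the description of its points by lattices, the relation
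between $h(-4M)$ and $h(-M)$, and basic Atkin--Lehner theory.

What we offer is the short route, and the statements along it are classical in
substance. Lemma~\ref{lem:parity} is the order $2$ case of the Chevalley--Weil
formula \cite{CW}, or of the holomorphic Lefschetz formula \cite{AB}. We prove
it directly, by combining two familiar devices: adding one orbit at a time to a
divisor (cf.\ \cite{borne}), and exchanging the even and odd functions on a
double cover by means of an odd function. Describing the fixed points by
complex multiplication goes back to \cite{fricke} and \cite{ogg}.
Lemma~\ref{lem:sieve} is in \cite{yamauchi}, and the final linear algebra is
the same as in \cite{martin}.

\medskip
In Section~\ref{sec:traces} we compute the traces. In Section~\ref{sec:pm} we
deduce the formula for root numbers, correcting a sign in the weight $2$ term
of the preprint version of \cite{martin}, whose numbering we follow. In
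Section~\ref{sec:signs} we deduce the formula for sign patterns, keeping the
two terms that Martin's simplifying hypotheses remove.

%
\section{Traces of Atkin--Lehner involutions}
%

\label{sec:traces}

The goal of this section is Proposition~\ref{prop:newtrace}. Fix a divisor
$M>1$ of $N$, and put $M' = N/M$ and $m = k/2$. We write $\omega(n)$ for the
number of primes dividing $n$, $n_\odd$ for the odd part of $n$,
$\kron{\Delta}{p}$ for the Kronecker symbol and $\delta_{i,j}$ for the
Kronecker delta. A real matrix $\gamma$ of positive determinant acts in weight
$k$ on functions on the upper half plane $\HH$ by
$(f|\gamma)(z) = f(\gamma z)\gamma'(z)^m$. Set
\[ \calW_M = \left\{ \smx abcd \in M_2(\Z) \ : \ ad-bc = M, \ \ N \mid c, \ \ M \mid a+d \right\}. \]
Since $M$ is squarefree and divides $ad$, the last condition says that $M$
divides both $a$ and $d$. So these are the usual Atkin--Lehner matrices.

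We use the following facts from \cite{AL}. The set $\calW_M$ is a single coset
of $\Gamma_0(N)$, and its elements normalize $\Gamma_0(N)$. It induces an
involution $w$ of $X_0(N)$ and an involution $W_M$ of the cusp space $S_k(N)$.
The $W_p$ commute, and $W_M = \prod_{p \mid M} W_p$. A newform of level $N$ is
an eigenvector of each $W_p$, and its root number is $(-1)^{k/2}$ times its
$W_N$-eigenvalue. Finally, with $B_t = \smx t001$, the forms $f|B_t$, where $f$
is a newform of level $n$ and $nt \mid N$, are a basis of $S_k(N)$.

The characteristic polynomial of a matrix in $\calW_M$ is Eisenstein at any
$p \mid M$, so the matrix has no rational eigenvector. Thus $w$ fixes no cusp,
and in particular $w \ne 1$.

\medskip
We begin with the parity argument. For a divisor $D = \sum D(x)\, x$ on a
compact Riemann surface of genus $g$, let $L(D)$ be the space of meromorphic
functions $\psi$ with $\ord_x \psi \ge -D(x)$ for all $x$. By Riemann--Roch,
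$L(D)$ has dimension $\deg D + 1 - g$ if $\deg D > 2g-2$, and dimension $g$ if
$D$ is canonical.

\begin{lem} \label{lem:parity}
Let $w \ne 1$ be a holomorphic involution of a compact connected Riemann
surface of genus $g$, with fixed point set $F$. If $D$ is a $w$-invariant
divisor of degree greater than $2g-2$, then
\[ \tr_{L(D)} w = \frac 12 \sum_{x \in F} (-1)^{D(x)}. \]
\end{lem}

\begin{proof}
At each $x \in F$ we can linearize $w$, that is, choose a local coordinate $t$
with $t \circ w = -t$. In particular $F$ is finite. Let $c(D)$ be the left side
minus the right side.

If $x \in F$, then $L(D+x)/L(D)$ is a line, spanned by a function with leading
term $t^{-D(x)-1}$. So adding $x$ to $D$ adds $(-1)^{D(x)+1}$ to both sides. If
$x \notin F$, then $L(D+x+wx)/L(D)$ is the direct sum of the lines
$L(D+x)/L(D)$ and $L(D+wx)/L(D)$, which $w$ exchanges. So adding $x + wx$
changes neither side. Any two divisors as in the lemma can be enlarged to a
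common one by such steps. Hence $c(D)$ is a constant $c$.

Take a meromorphic function $\psi$ that is not $w$-invariant, and put
$u = \psi - \psi \circ w$. Then $u \circ w = -u$, so $\dv u$ is an invariant
divisor of degree $0$ with an odd coefficient at every $x \in F$.
Multiplication by $u$ is an isomorphism $L(D + \dv u) \to L(D)$ that
anticommutes with $w$. Therefore replacing $D$ by $D + \dv u$ negates both
sides, and $c = -c$.
\end{proof}

From now on the surface is $X_0(N)$, and $w$ is induced by $\calW_M$. If $x$ is
the image of $z \in \HH$, let $e_x$ be the order of the stabilizer of $z$ in
$\Gamma_0(N)/\{\pm 1\}$. At a cusp, put $1/e_x = 0$. Then
\begin{equation} \label{eq:area}
2g - 2 + \sum_x (1 - 1/e_x) > 0,
\end{equation}
since the left side is the hyperbolic area of $X_0(N)$ divided by $2\pi$
\cite[Theorem 2.20]{shimura}.

\begin{prop} \label{prop:fixed}
We have
\[ \tr_{S_k(N)} W_M = \delta_{k,2} + \frac 12 \sum_{x \in F} (-1)^{\lceil m/e_x \rceil}. \]
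\end{prop}

\begin{proof}
Let $\phi$ be a nonconstant $w$-invariant meromorphic function on $X_0(N)$,
such as $u^2$, and let $\phi' = d\phi/dz$ be its derivative on $\HH$. The map
$\psi \mapsto \psi \cdot (\phi')^m$ identifies meromorphic functions on
$X_0(N)$ with meromorphic modular forms of weight $k$, and it carries $w$ to
$W_M$.

Put $n_x = 1 + \ord_x(d\phi)$. At a point of $\HH$ above $x$, the function
$\phi'$ has order $e_x n_x - 1$, so $\psi \cdot (\phi')^m$ has order
$e_x(\ord_x \psi + m n_x) - m$. At a cusp $x$, the $q$-expansion of this form
has order $\ord_x \psi + m n_x$. Thus $S_k(N)$ corresponds to $L(D)$, where
\[ D(x) = m n_x - r_x, \qquad
r_x = \begin{cases} 1 & \text{if $x$ is a cusp,} \\
\lceil m/e_x \rceil & \text{otherwise.} \end{cases} \]
This divisor is $w$-invariant. At $x \in F$ the function $\phi$ is even in $t$,
so $n_x$ is even and $D(x) \equiv \lceil m/e_x \rceil \bmod 2$. Also
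$r_x \le 1 + (m-1)/e_x$ for every $x$, and $\sum_x (n_x - 1) = 2g-2$, so
\[ \deg D \ge 2g-2 + (m-1) \Big( 2g-2 + \sum_x (1 - 1/e_x) \Big). \]
For $k \ge 4$ the result now follows from \eqref{eq:area} and
Lemma~\ref{lem:parity}.

For $k=2$ we have $D = \dv(d\phi)$. Take $y \notin F$ and apply the lemma to
$D' = D + y + wy$ instead. For $\psi \in L(D')$, the residues of $\psi\, d\phi$
at $y$ and $wy$ add up to zero. Hence $\psi \mapsto \Res_y (\psi\, d\phi)$
identifies the line $L(D')/L(D)$ with $\C$, and $w$ acts on this line by $-1$.
So $\tr_{L(D)} w = 1 + \tr_{L(D')} w$, as required.
\end{proof}

\medskip
Next we find the fixed points. The map
$z \mapsto (\Lambda, \Lambda') = (\Z z + \Z, \ \Z Nz + \Z)$ identifies
$\Gamma_0(N) \backslash \HH$ with the set of pairs of lattices
$\Lambda \supset \Lambda'$ in $\C$ of index $N$, up to scaling. (The quotient
$\Lambda/\Lambda'$ is automatically cyclic, as $N$ is squarefree.) For a point
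$x = (\Lambda, \Lambda')$, let $\calO_x$ be the ring of $\alpha \in \C$ with
$\alpha \Lambda \subset \Lambda$ and $\alpha \Lambda' \subset \Lambda'$. It is
$\Z$ or an imaginary quadratic order. Let $2e_\Lambda$ be the number of
$\alpha$ with $\alpha\Lambda = \Lambda$, and put $\rho = e^{2\pi i/3}$.

\begin{lem} \label{lem:count}
{\rm (i)} A point $x \in \Gamma_0(N) \backslash \HH$ lies in $F$ if and only if
either $\sqrt{-M} \in \calO_x$, or $M = 2$ and $i \in \calO_x$. Moreover
$e_x = 2$ if $i \in \calO_x$, $e_x = 3$ if $\rho \in \calO_x$, and $e_x = 1$
otherwise.

{\rm (ii)} For an imaginary quadratic integer $\alpha$, we have
\[ A_N(\alpha) := \sum_{x \, : \, \alpha \in \calO_x} \frac 1{e_x}
= \sum_\Lambda \frac 1{e_\Lambda} \prod_{p \mid N} \lambda_p(\Lambda), \]
where $\Lambda$ runs over the $\alpha$-stable lattices up to scaling, and
$\lambda_p(\Lambda)$ is the number of $\alpha$-stable lines in
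$\Lambda/p\Lambda$.
\end{lem}

\begin{proof}
(i) The equations $\alpha z = az+b$ and $\alpha = cz+d$ match the nonzero
$\alpha$ that preserve $\Lambda = \Z z + \Z$ with the integer matrices
$\smx abcd$ of positive determinant that fix $z$. The eigenvalues of the matrix
are $\alpha$ and $\bar\alpha$, and $\alpha$ preserves $\Lambda'$ exactly when
$N \mid c$. It follows that $2e_x = |\calO_x^\times|$, which gives the values
of $e_x$. It also follows that $x \in F$ if and only if some
$\alpha \in \calO_x$ has norm $M$ and trace $s$ divisible by $M$. As
$s^2 \le 4M$, the possibilities for $\alpha$ are $\pm\sqrt{-M}$, together with
$\pm 1 \pm i$ if $M=2$ and $(\pm 3 \pm \sqrt{-3})/2$ if $M=3$. In the last case
$\calO_x$ contains $\sqrt{-3}$ as well.

(ii) To give a sublattice $\Lambda' \subset \Lambda$ of index $N$ is to give a
line in $\Lambda/p\Lambda$ for each $p \mid N$. So
$\prod_{p \mid N} \lambda_p(\Lambda)$ of these sublattices are $\alpha$-stable.
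Their orbits under the automorphisms of $\Lambda$ are the points $x$ above
$\Lambda$ with $\alpha \in \calO_x$, and the orbit corresponding to $x$ has
$e_\Lambda/e_x$ elements.
\end{proof}

We need $\lambda_p(\Lambda)$ for $\alpha = i$, $\rho$ and $\sqrt{-M}$. A
nonscalar $2 \times 2$ matrix over $\Z/p\Z$ has exactly one stable line for
each distinct root of its characteristic polynomial in $\Z/p\Z$. So unless
$\alpha$ is a scalar on $\Lambda/p\Lambda$,
\begin{equation} \label{eq:lambda}
\lambda_p(\Lambda) = 1 + \kron{\operatorname{disc} \Z[\alpha]}{p}.
\end{equation}
Now $\alpha$ acts as the scalar $a \in \Z$ exactly when $(\alpha - a)/p$
preserves $\Lambda$, and then $p$ divides the index of $\Z[\alpha]$ in the
maximal order. Hence the only exception to \eqref{eq:lambda} occurs when
$\alpha = \sqrt{-M}$, $M \equiv 3 \bmod 4$, $p=2$ and $\Lambda$ is stable under
the maximal order. In that case $\lambda_2(\Lambda) = 3$.

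\medskip
The oldforms are removed in the usual way (cf.\ \cite{yamauchi}).

\begin{lem} \label{lem:sieve}
We have
\[ \tr_{S_k^\new(N)} W_M = \sum_{d \mid M'} (-2)^{\omega(M'/d)} \tr_{S_k(dM)} W_M. \]
\end{lem}

\begin{proof}
Let $f$ be a newform of level $n$, with $nt \mid N$. Let $p \mid N$ be a prime
not dividing $t$, let $\gamma = \smx abcd \in \calW_p$, and consider
$B_t \gamma B_t^{-1} = \smx{a}{tb}{c/t}{d}$. If $p \mid n$, this is an
Atkin--Lehner matrix for $p$ in level $n$, so $f|B_t$ has the same
$W_p$-eigenvalue as $f$. If $p \nmid n$, it lies in $\Gamma_0(n) B_p$, so $W_p$
exchanges $f|B_t$ and $f|B_{pt}$.

Thus $W_M$ permutes our basis of $S_k(N)$ up to sign, and $f|B_t$ contributes
to the trace only if $M \mid n$. It then contributes the $W_M$-eigenvalue of
$f$. Counting the choices of $t$ gives
\[ \tr_{S_k(N)} W_M = \sum_{d \mid M'} 2^{\omega(M'/d)} \tr_{S_k^\new(dM)} W_M. \]
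The lemma follows because, on squarefree integers, $2^\omega$ and $(-2)^\omega$
are inverse under Dirichlet convolution.
\end{proof}

\medskip
To state the result, let $\Delta_M$ be the discriminant of $\Q(\sqrt{-M})$. The
class number $h(\Delta)$ counts, up to scaling, the lattices whose multiplier
ring is the order of discriminant $\Delta$. Let $h'(\Delta)$ be the same count
with weights $1/e_\Lambda$. Thus $h'(-3) = \frac 13$, $h'(-4) = \frac 12$, and
$h' = h$ otherwise. For $M \equiv 3 \bmod 4$, the formula for the class number
of an order \cite[Theorem 7.24]{cox} reads
\begin{equation} \label{eq:classno}
h'(-4M) = \left( 2 - \kron{-M}{2} \right) h'(-M).
\end{equation}
As in \cite{martin}, define $b(M,M')$ by the table
\begin{center}
\begin{tabular}{c|ccc}
 & $M \not\equiv 3 \bmod 4$ & $M \equiv 3 \bmod 8$ & $M \equiv 7 \bmod 8$ \\
\hline
$M'$ odd & $1$ & $4$ & $2$ \\
$M'$ even & $-1$ & $-2$ & $0$
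\end{tabular}
\end{center}
Finally, put $P(\Delta, n) = \prod_{p \mid n} \big( \kron{\Delta}{p} - 1 \big)$ and
\[ \kappa_2 = \frac 12 (-1)^{\lceil k/4 \rceil}, \qquad
\kappa_3 = \frac 12 (-1)^{\lceil k/6 \rceil} - \frac 16 (-1)^{k/2}. \]

\begin{prop} \label{prop:newtrace}
For $N$ squarefree, $1 < M \mid N$ and $k \ge 2$ even,
\begin{multline*}
\tr_{S_k^\new(N)} W_M =
\frac 12 (-1)^{k/2}\, h'(\Delta_M)\, b(M,M')\, P(\Delta_M, M'_\odd)
+ \delta_{k,2} (-1)^{\omega(M')} \\
+ \delta_{M,2}\, \kappa_2\, P(-4, M') + \delta_{M,3}\, \kappa_3\, P(-3, M').
\end{multline*}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:count}(i), a fixed point can have $e_x = 2$ only if $M=2$,
and $e_x = 3$ only if $M=3$. Sorting the fixed points by $e_x$ turns
Proposition~\ref{prop:fixed} into
\[ \tr_{S_k(N)} W_M = \delta_{k,2} + \frac 12 (-1)^m A_N(\sqrt{-M})
+ 2\delta_{M,2}\, \kappa_2 A_N(i) + 3\delta_{M,3}\, \kappa_3 A_N(\rho). \]
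(A point with $e_x = 3$ already has weight $\frac 13$ in $A_N(\sqrt{-3})$,
which accounts for the second term of $\kappa_3$.)

Insert this identity, at each level $dM$, into Lemma~\ref{lem:sieve}. For any
numbers $\lambda_p$,
\[ \sum_{d \mid M'} (-2)^{\omega(M'/d)} \prod_{p \mid d} \lambda_p
= \prod_{p \mid M'} (\lambda_p - 2). \]
So $\delta_{k,2}$ becomes $\delta_{k,2}(-1)^{\omega(M')}$. For each $\alpha$
that occurs, \eqref{eq:lambda} gives $\lambda_p(\Lambda) = 1$ when $p \mid M$.
So, by Lemma~\ref{lem:count}(ii), $A_N(\alpha)$ becomes
\begin{equation} \label{eq:newmass}
\sum_\Lambda \frac 1{e_\Lambda} \prod_{p \mid M'} (\lambda_p(\Lambda) - 2).
\end{equation}

If $\Z[\alpha]$ is maximal, of discriminant $\Delta$, then \eqref{eq:newmass}
equals $h'(\Delta) P(\Delta, M')$ by \eqref{eq:lambda}. This gives the terms
with $\kappa_2$ and $\kappa_3$. It also gives the first term when
$M \not\equiv 3 \bmod 4$, since $\kron{\Delta_M}{2} = 0$ in that case.

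There remains $\alpha = \sqrt{-M}$ with $M \equiv 3 \bmod 4$. For every
$\Lambda$, the odd primes contribute $P(\Delta_M, M'_\odd)$. The multiplier
ring of $\Lambda$ has discriminant $-M$ or $-4M$, and $\lambda_2(\Lambda) - 2$
is $1$ or $-1$ respectively. So \eqref{eq:newmass} equals
\[ \big( h'(-M) \pm h'(-4M) \big) P(\Delta_M, M'_\odd), \]
with the plus sign for $M'$ odd and the minus sign for $M'$ even. By
\eqref{eq:classno}, the first factor is $b(M,M')\, h'(\Delta_M)$.
\end{proof}

This is \cite[Proposition 1.4]{martin}, where our $\kappa_2$ and $\kappa_3$
appear as $-\frac 12 p_k(\sqrt 2)$ and $-\frac 13 p_k(\sqrt 3)$.

%
\section{Dimension formulas I: root numbers}
%

\label{sec:pm}

We first apply the trace computation with $M=N$. Write $S_k^{\new,\pm}(N)$ for
the span of the newforms in $S_k^\new(N)$ with root number $\pm 1$.

\begin{thm}[{\cite[Theorem 2.2]{martin}}] \label{thm:pm}
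For $N > 1$ squarefree and $k \ge 2$ even,
\[ \dim S_k^{\new,\pm}(N) = \frac 12 \dim S_k^\new(N) \pm \frac 12 \left( \beta - \delta_{k,2} \right), \]
where
\[ \beta = \begin{cases}
\frac 12 h(\Delta_N)\, b(N,1) & \text{if } N > 3, \\
1 & \text{if } N = 2 \text{ and } k \equiv 0, 2 \bmod 8, \\
1 & \text{if } N = 3 \text{ and } k \equiv 0, 2, 6, 8 \bmod 12, \\
0 & \text{otherwise.}
\end{cases} \]
\end{thm}

\begin{proof}
The two dimensions have sum $\dim S_k^\new(N)$ and difference
$(-1)^{k/2} \tr_{S_k^\new(N)} W_N$. Apply Proposition~\ref{prop:newtrace} with
$M' = 1$. For $N > 3$ the difference is $\beta - \delta_{k,2}$ at once. For
$N=2$ and $N=3$, the difference plus $\delta_{k,2}$ is, respectively,
\[ \frac 12 + (-1)^{k/2} \kappa_2 = \frac{1 + (-1)^{\lfloor k/4 \rfloor}}2
\quad \text{and} \quad
\frac 23 + (-1)^{k/2} \kappa_3 = \frac{1 + (-1)^{\lfloor k/3 \rfloor}}2. \]
These are the stated values of $\beta$.
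\end{proof}

For $N>3$, the September 2016 preprint of \cite{martin} has
$\delta_{k,2}(-1)^{\omega(N)}$ where we have $\delta_{k,2}$. That is a slip: it
would make the two dimensions differ by $3$ in the one-dimensional space
$S_2(11)$. The version above agrees with \cite[Proposition 1.4]{martin} and
with \cite{martin2}.

\begin{cor}
We always have $\dim S_k^{\new,+}(N) \ge \dim S_k^{\new,-}(N)$. The inequality
is strict if $N > 3$ and $k \ge 4$.
\end{cor}

\begin{proof}
The difference $\beta - \delta_{k,2}$ is an integer. We have $\beta \ge 0$, and
$\beta > 0$ if $N > 3$ or $k = 2$.
\end{proof}

The direction of this bias can be seen at the fixed points. For $N > 3$, a
matrix $\gamma \in \calW_N$ fixing $z \in \HH$ has $\gamma'(z) = -1$, so
$(f|\gamma)(z) = (-1)^{k/2} f(z)$. Thus the forms with root number $-1$ are
forced to vanish at every fixed point, and Proposition~\ref{prop:fixed} says
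that each such point adds $\frac 12$ to the bias.

%
\section{Dimension formulas II: Atkin--Lehner sign patterns}
%

\label{sec:signs}

Now let $M$ be any divisor of $N$. A sign pattern $\eps$ for $M$ is a choice of
$\eps(p) = \pm 1$ for each prime $p \mid M$, extended multiplicatively to the
divisors of $M$. Write $S_k^{\new,\eps}(N)$ for the span of the newforms in
$S_k^\new(N)$ whose $W_p$-eigenvalue is $\eps(p)$ for all $p \mid M$.

\begin{thm}[{cf.\ \cite[Theorem 3.3]{martin}}] \label{thm:signs}
Let $N>1$ be squarefree, let $k \ge 2$ be even, and let $\eps$ be a sign
pattern for $M \mid N$. Let $S$ consist of those $d \mid M$ with $d > 1$ for
which every odd prime dividing $N/d$ is inert in $\Q(\sqrt{-d})$. Then
\begin{multline*}
2^{\omega(M)} \dim S_k^{\new,\eps}(N) = \dim S_k^\new(N) \\
+ \frac 12 (-1)^{k/2} \sum_{d \in S} \eps(d)\, h'(\Delta_d)\, b(d, N/d)\, (-2)^{\omega((N/d)_\odd)} \\
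+ \delta_{k,2} (-1)^{\omega(N)} \Big( \prod_{p \mid M} (1 - \eps(p)) - 1 \Big) + R_2 + R_3.
\end{multline*}
Here $R_2 = \eps(2) \kappa_2 P(-4, N/2)$ if $2 \mid M$, and
$R_3 = \eps(3) \kappa_3 P(-3, N/3)$ if $3 \mid M$; otherwise the respective
term is $0$.
\end{thm}

\begin{proof}
The operator $\prod_{p \mid M} \frac 12 (1 + \eps(p) W_p)$ projects
$S_k^\new(N)$ onto $S_k^{\new,\eps}(N)$. Taking its trace gives
\[ 2^{\omega(M)} \dim S_k^{\new,\eps}(N)
= \dim S_k^\new(N) + \sum_{1 < d \mid M} \eps(d) \tr_{S_k^\new(N)} W_d. \]
Substitute Proposition~\ref{prop:newtrace}. An odd prime dividing $N/d$ does
not divide $\Delta_d$, so $P(\Delta_d, (N/d)_\odd)$ is
$(-2)^{\omega((N/d)_\odd)}$ for $d \in S$ and is $0$ for $d \notin S$. The
coefficient of $\delta_{k,2}$ is
\[ \sum_{1 < d \mid M} \eps(d) (-1)^{\omega(N/d)}
= (-1)^{\omega(N)} \Big( \prod_{p \mid M} (1 - \eps(p)) - 1 \Big). \]
The remaining terms come from $d=2$ and $d=3$, and they are $R_2$ and $R_3$.
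\end{proof}

Martin assumes that if $2 \mid M$ then $\kron{-4}{p} = 1$ for some
$p \mid N/M$, and that if $3 \mid M$ then $\kron{-3}{p} = 1$ for some odd
$p \mid N/M$. These assumptions force $R_2 = R_3 = 0$, and
Theorem~\ref{thm:signs} is then exactly \cite[Theorem 3.3]{martin}.

For an example in which both extra terms matter, take $N = M = 6$ and $k=4$, so
that $\kappa_2 = -\frac 12$ and $\kappa_3 = -\frac 23$.
Proposition~\ref{prop:newtrace} gives $\tr W_2 = 0 + 1$,
$\tr W_3 = -\frac 13 + \frac 43$ and $\tr W_6 = 1$. This agrees with the fact
that $S_4^\new(6)$ is spanned by $(\eta(z)\eta(2z)\eta(3z)\eta(6z))^2$, whose
signs at $2$ and $3$ are both $+1$.

\end{document}
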